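# A DEGREE FORMULA FOR MULTI–PEAK SOLUTIONS OF DEGENERATE AND FULLY NONLINEAR ELLIPTIC EQUATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that spike solutions of singularly perturbed elliptic equations do not need a variational structure. For the $p$–Laplacian and for isotropic, possibly degenerate, fully nonlinear operators, the solutions with $k$ peaks in a region $\Lambda$ have fixed point index $(-1)^k\binom dk$, where $d$ is the Brouwer degree of the gradient of the potential on $\Lambda$. In particular, every isolated critical point of negative index carries clusters with any number of peaks. For the Dirichlet problem in a bounded domain the same formula holds with the Euler characteristic in place of $d$. The ground states of the limit equation need not be unique or nondegenerate.

## 1. Introduction and main results

Let $\Omega\subseteq\mathbb R^N$, $N\ge2$, be a smooth domain, possibly unbounded. Since the work of Floer and Weinstein [21], the positive solutions of
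$$-\varepsilon^2\Delta u+V(x)u=f(u)$$
that concentrate as $\varepsilon\to0$ have been studied mainly by two methods.

The Lyapunov–Schmidt reduction requires a nondegenerate ground state of the limit equation. It gives peaks at stable critical points of $V$ [29], and *clusters*, that is, several peaks tending to one point, at local maxima [28] and at nondegenerate saddles [12]. Variational methods give peaks at separate wells [15]. They can also dispense with uniqueness of the ground state: see [4] for wells, [5, 13] for one peak at a saddle, and [6] for clusters at maxima.

Giacomini and Squassina [22] asked how far these phenomena extend beyond the semilinear case. For a class of degenerate variational equations they placed one peak in each of $k$ wells of $V$, assuming uniqueness for the limit equation; see also [24]. For fully nonlinear operators there is no energy, and in general no smooth linearization. Radial ground states [20] and radial concentration in a ball [3] are known in that setting, but we are not aware of any result on peaks generated by a potential.

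In this paper we give a third method, based on the maximum principle and on degree theory. We consider
$$(P_\varepsilon)\qquad -\varepsilon^p\mathcal Au+V(x)u^{p-1}=f(u),\quad u>0\ \text{ in }\Omega,\qquad u\in C_0(\Omega),$$
where $V\in C^1(\bar\Omega)$, $\inf V>0$, and functions in $C_0(\Omega)$ vanish on $\partial\Omega$ and at infinity. The operator is one of the following:

(I) $\mathcal Au=\Delta_pu$ with $1<p<\infty$, in the weak sense;

(II) $\mathcal Au=|Du|^{p-2}F(D^2u)$ with $p\ge2$, in the viscosity sense. Here $F$ is uniformly elliptic with constants $\theta\le\Theta$, positively $1$–homogeneous, and $F(O^TXO)=F(X)$ for all $O\in O(N)$.

In (II), $F$ need not be convex or differentiable. The Pucci operators $\mathcal M^\pm$ are the basic examples.

Our first result concerns the model cases. The notion of peak is made precise in (4) below.

**Theorem 1.1.** *Let $f(s)=s^{q-1}$. Let either $\mathcal A=\Delta_p$ and $1<p<q<p^*$, or $\mathcal A=\mathcal M^\pm$, $p=2$, and $q-1>1$ be below the critical exponent of $\mathcal M^\pm$. Let $x_0\in\Omega$ be an isolated critical point of $V$ of negative Brouwer index, for instance a nondegenerate one of odd Morse index.*

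*Then for every $k\ge1$ and all small $\varepsilon$, problem $(P_\varepsilon)$ has a solution with exactly $k$ peaks, all of which tend to $x_0$. In particular, the number of solutions tends to infinity as $\varepsilon\to0$.*

This follows from an exact count, for which we make the following assumptions. Let $f\in C([0,\infty))\cap C^1((0,\infty))$, $f(0)=0$, and suppose that for some $q>p$
$$\frac{f(s)}{s^{p-1}}\text{ is strictly increasing},\qquad\lim_{s\to0}\frac{f'(s)}{s^{p-2}}=0,\qquad\lim_{s\to\infty}\frac{f(s)}{s^{q-1}}=1,\tag{1}$$
$$-\mathcal AU=U^{q-1}\text{ has no positive radial nonincreasing solution in }\mathbb R^N.\tag{2}$$
Condition (2) holds in case (I) for $q<p^*$, where $p^*=Np/(N-p)$ if $p<N$ and $p^*=\infty$ otherwise [30]. It holds for $\mathcal M^\pm$ below the critical exponents of [19]. For every operator in (II) it holds if $q<p+p\theta/(\Theta(N-1))$; see Section 6. These assumptions do not imply uniqueness of the ground state, even for the Laplacian [14].

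For $a>0$, let $\mathcal G_a$ be the set of *ground states*, that is, of positive, radial, nonincreasing solutions $U\in C_0(\mathbb R^N)$ of
$$-\mathcal AU=g(a,U),\qquad g(a,s):=f(s)-as^{p-1}.\tag{3}$$
Fix $J=[\alpha,\alpha']$, where $0<\alpha<\inf V$ and $\alpha'$ exceeds the maximum of $V$ on the compact region in which peaks are sought. Put $\mathcal G=\bigcup_{a\in J}\mathcal G_a$. We say that $u$ has *$k$ peaks at $x_1,\dots,x_k$, up to $\eta$*, if for some $U_j\in\mathcal G$
$$\Big\|u-\sum_{j=1}^kU_j\Big(\frac{\cdot-x_j}\varepsilon\Big)\Big\|_\infty\le\eta,\qquad|x_i-x_j|\ge\frac\varepsilon\eta\ \ (i\ne j),\qquad\operatorname{dist}(x_j,\mathbb R^N\setminus\Omega)\ge\frac\varepsilon\eta.\tag{4}$$
The solutions of $(P_\varepsilon)$ are the nonzero fixed points of a locally compact map, defined in Section 2, and "ind" denotes its fixed point index. For $d\in\mathbb Z$ we set $\binom dk=d(d-1)\cdots(d-k+1)/k!$.

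**Theorem 1.2.** *Assume (1) and (2). Let $\Lambda_1,\dots,\Lambda_m$ be bounded open sets with disjoint closures contained in $\Omega$, such that $DV\ne0$ on each $\partial\Lambda_i$. Put $d_i=\deg(DV,\Lambda_i,0)$. Let $k_i\ge0$ be integers with $k=\sum k_i\ge1$. Denote by $\mathscr S_\varepsilon$ the set of solutions of $(P_\varepsilon)$ having $k$ peaks up to $\eta$, with $k_i$ of them in $\bar\Lambda_i$.*

*Then for every small $\eta>0$ there is $\varepsilon_0>0$ such that the following hold for $\varepsilon<\varepsilon_0$:*

(a) *$\mathscr S_\varepsilon$ is a compact isolated set of solutions, and*
$$\operatorname{ind}\mathscr S_\varepsilon=(-1)^k\prod_{i=1}^m\binom{d_i}{k_i};$$

(b) *$\mathscr S_\varepsilon\ne\emptyset$ provided that, for each $i$, either $d_i<0$ or $k_i\le d_i$;*

(c) *if $\varepsilon_n\to0$ and $u_n\in\mathscr S_{\varepsilon_n}$, then along a subsequence $u_n$ has $k$ peaks up to $o(1)$. Each peak tends to a critical point $\bar x$ of $V$ and has a profile in $\mathcal G_{V(\bar x)}$.*

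There is also a global version, with no condition on the critical points of $V$. It applies in particular to $V\equiv1$.

**Theorem 1.3.** *Assume (1) and (2), and let $\Omega$ be bounded. For every $k\ge1$, every small $\eta$ and all small $\varepsilon$, the set of solutions of $(P_\varepsilon)$ with $k$ peaks up to $\eta$ is compact and isolated, and has index*
$$(-1)^k\binom{\chi(\Omega)}k.$$
*Hence, if $\chi(\Omega)<0$, there are solutions with any prescribed number of peaks when $\varepsilon$ is small.*

To our knowledge, these are the first results of this kind for fully nonlinear equations, and the first giving clusters for the $p$–Laplacian. Even for the Laplacian, clusters at saddles appear to have been known only for a nondegenerate limit equation [12]. The effect of the topology of $\Omega$ in the semilinear variational case goes back to [1, 11].

Degree arguments were used for one-dimensional clusters in [16], and for peaks at distinct critical points in, for instance, [17, 29]. Our formula is an analogue of that of Chen and Lin [8] for the mean field equation, although the proof is different.

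The restriction $k_i\le d_i$ cannot simply be dropped, since a radial well carries no cluster (Lemma 4.3). When the binomial coefficient vanishes, however, our theorems give no information. They therefore do not contain the results of [22], which allow wells of degree zero and integrands depending on $x$ and $u$, nor those of [6] at maxima in even dimension.

The usual constructions of clusters rest on sharp estimates for the interaction of the peaks, which are not available here. We avoid them. A quantitative moving plane argument replaces the Pucci–Serrin identity used in [22], and shows that peaks can sit only at critical points of $V$. As a result, the series $\sum_k(\text{index of the $k$–peak solutions})\,t^k$ is invariant under deformations of $V$ and multiplicative over critical points. At a radial well it equals $1-t$. Two critical points of consecutive Morse indices can be cancelled, so their series are inverse to each other. This determines the series at every nondegenerate critical point.

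The paper is organized as follows:

– in Section 2 we set up the fixed point problem and prove that $\mathcal G$ is compact;
– in Section 3 we obtain the symmetry of limit profiles and the location of peaks;
– in Section 4 we establish three properties of the index;
– in Section 5 we prove Theorems 1.1–1.3;
– in Section 6 we collect the standard facts (A1)–(A5) on the operators, and the properties of the index.

**Notations.** Functions in $C_0(D)$ are extended by zero to $\mathbb R^N$. When we write $\mathcal Au$, it is understood that $u\in C^1$ solves an equation with this continuous right hand side. For a unit vector $e$ we set $H_\lambda=\{x\cdot e>\lambda\}$; the point $x^\lambda$ is the reflection of $x$ in $\partial H_\lambda$, and $u^\lambda(x)=u(x^\lambda)$. Finally, $p'=p/(p-1)$ and $\beta=\max\{2,p'\}+1$, so that $\mathcal A(\pm|x|^\beta)$ is continuous.

## 2. The fixed point problem and the ground states

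From now on we replace $u(x)$ by $u(\varepsilon x)$. Thus $(P_\varepsilon)$ becomes
$$-\mathcal Au=g(V(\varepsilon x),u)\quad\text{in }\Omega_\varepsilon:=\Omega/\varepsilon.$$

By (1), $f$ is increasing, and $g(a,\cdot)$ has exactly one positive zero $s_a$, where it changes sign from negative to positive. Choose $\ell>0$ such that $f'(s)\le\frac\alpha2(p-1)s^{p-2}$ on $(0,2\ell]$. Then, for $a\ge\alpha$,
$$g(a,\cdot)\text{ is strictly decreasing on }[0,2\ell],\qquad g(a,s)\le-\tfrac\alpha2s^{p-1}\text{ there},\qquad s_a>2\ell.\tag{5}$$
Set $f_0(s)=f(\min\{s^+,2\ell\})$ and $f_1(s)=f(s^+)-f_0(s)\ge0$. For $a\ge\alpha$, the function $a|s|^{p-2}s-f_0(s)$ is strictly increasing, and is at least $\frac\alpha2s^{p-1}$ for $s\ge0$.

Given a potential $W\ge\alpha$ and $0\le h\in C_c(D)$, let $\mathcal R_{D,W}h$ be the solution $v\in C_0(D)$ of
$$-\mathcal Av+W|v|^{p-2}v-f_0(v)=h,$$
provided by (A5). We define
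$$T:C_0(\Omega_\varepsilon)\to C_0(\Omega_\varepsilon),\qquad Tu=\mathcal R_{\Omega_\varepsilon,V(\varepsilon\cdot)}f_1(u).$$
The support of $f_1(u)$ stays in a fixed compact set when $u$ varies in a ball of radius $\ell$. Hence $T$ is continuous and locally compact. By (A3), its nonzero fixed points are exactly the solutions of $(P_\varepsilon)$. Since $T=0$ near the origin, the trivial fixed point has index $1$.

**Lemma 2.1.** *Let $0\le v\le M$ be continuous on $\mathbb R^N$ and zero outside $D$. Let $E$ be closed, and suppose $-\mathcal Av+\frac\alpha2v^{p-1}\le0$ in $D\setminus E$. Then $v(x)\le2Me^{-\mu\operatorname{dist}(x,E)}$, where $\mu>0$ depends only on $\mathcal A$ and $\alpha$.*

*Proof.* Let $B_r(x_0)\cap E=\emptyset$ and $M_0=\sup_{B_r(x_0)}v>0$. The function $\psi=M_0(\frac12+|x-x_0|^\beta r^{-\beta})$ satisfies
$$|\mathcal A\psi|\le CM_0^{p-1}r^{-p}<\tfrac\alpha2(M_0/2)^{p-1}\quad\text{in }B_r(x_0),$$
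if $r$ is a large fixed number. By (A2), $v\le\psi$ in this ball, so $v(x_0)\le M_0/2$. Iteration gives the claim. □

**Lemma 2.2.** *Let $D$ be $\mathbb R^N$ or a half-space, and let $u\in C_0(D)$ be a positive solution of (3). Suppose that $t\mapsto u(te)$ is nonincreasing on $(0,\infty)$ for all $e$ in an open set $\mathcal O\subset S^{N-1}$. If $u$ equals a constant $c>0$ on $\partial B_r$, then $Du(re)\ne0$ for $e\in\mathcal O$.*

*Proof.* Let $\Gamma$ be the open cone over $\mathcal O$. If $c>s_a$, then $u\ge c$ and $-\mathcal Au>0$ in $\Gamma\cap B_r$. Hopf's lemma (A3) applies at $re$ from the inside.

If $c\le s_a$, then $u\le c$ and $-\mathcal Au\le0$ in $D\cap\Gamma\setminus\bar B_r$. Since $u$ vanishes at infinity, the strong maximum principle gives $u<c$ there. Hopf's lemma now applies from the outside. □

**Lemma 2.3.** *Let each $D_n$ be $\mathbb R^N$, or let the $D_n$ be balls centered at $0$ with radii tending to infinity. Let $W_n:D_n\to J$ be radial, with Lipschitz constants tending to $0$. Let $u_n\in C_0(D_n)$ be positive, radial, nonincreasing solutions of $-\mathcal Au=g(W_n,u)$. Then a subsequence converges uniformly to an element of $\mathcal G$.*

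*Proof.* Comparison with a constant, by (A2), gives $M_n:=u_n(0)\ge s_\alpha$. If $M_n\to\infty$, then by (1) and (A1) a subsequence of $M_n^{-1}u_n(M_n^{(p-q)/p}x)$ converges to a radial nonincreasing solution of $-\mathcal AU=U^{q-1}$ with $U(0)=1$. This solution is positive by (A3), against (2). So $(M_n)$ is bounded.

Let $u_n=\ell$ on $\partial B_{r_n}$, and suppose that $r_n\to\infty$. By the boundary estimate in (A1), $\partial B_{r_n}$ stays away from $\partial D_n$. Hence a subsequence of $u_n(r_ne_1+x)$ converges on a half-space $\{x_1<c\}$, with $c>0$. The limit is a bounded nonincreasing solution $v(x_1)$ of (3), and $v(0)=\ell$.

The limit of $v$ at $-\infty$ is a constant solution, so it equals $s_a$. Therefore $v$ is nonconstant, $v\le s_a$ and $\mathcal Av\ge0$. The last inequality implies that $v'$ is nondecreasing on every interval where it does not vanish. Thus $v'(t_0)<0$ forces $v'\le v'(t_0)$ on $(-\infty,t_0]$, which contradicts boundedness.

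So $(r_n)$ is bounded, and the assertion follows from (A1), (5) and Lemma 2.1. □

In particular, $\mathcal G$ is compact in $C_0(\mathbb R^N)$. By the strong maximum principle and Lemma 2.2, every $U\in\mathcal G_a$ satisfies
$$U(0)>s_a,\qquad DU(x)\ne0\quad\text{for }x\ne0.\tag{6}$$

## 3. Two consequences of the moving plane method

The strong comparison principle (A4) is available only where the gradient does not vanish. We therefore isolate a class of solutions whose critical points can be handled by weak comparison. Put $c_p=\min\{1,p-1\}$.

Given $L>0$, a solution $0\le u\in C_0(D)$ is called *$L$–tame* if there are $\gamma>0$ and finitely many disjoint closed balls $B\subset\{u>\ell\}$, called *caps*, with two properties. Their interiors contain all critical points of $u$ in $\{u\ge\ell\}$, and
$$\operatorname{osc}_Bu<\gamma,\qquad-c_p\,\mathcal Au>4L\gamma\quad\text{on each cap }B.$$
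We denote by $K$ the compact set obtained from $\{u\ge\ell\}$ by removing the interiors of the caps. Then $Du\ne0$ on $K$.

If $u$ has finitely many critical points in $\{u\ge\ell\}$, and $u>\ell$, $-\mathcal Au>0$ at each of them, then $u$ is $L$–tame for every $L$. By (6), this applies to ground states. For fixed $L$, tameness persists, with the same $\gamma$, under uniformly small changes of $u$ that also change $Du$ and $\mathcal Au$ little near $\{u\ge\ell\}$.

**Lemma 3.1.** *Let $u$ be $L$–tame, let $Q$ be open, and let $v\ge0$ be continuous on $\bar Q$. Put $w=u-v$, $P=\{x\in Q:w>0\}$ and $m=\sup_Qw$. Assume that, for some $\delta\ge0$,*
$$-\mathcal Av>-\mathcal Au\ \text{ in }P\cap\{u<\ell\},\qquad-\mathcal Av\ge-\mathcal Au-Lw-\delta\ \text{ in }P\cap B\text{ for each cap }B.$$
*If $\delta/L<m<\gamma$ and $w<m/2$ on $\partial Q$, then $w\ge m/2$ at some point of $K\cap Q$.*

*Proof.* The set $\{w=m\}$ is a nonempty compact subset of $P$. By (A2), it contains a point where $u\ge\ell$. If this point is in $K$, we are done. Otherwise it lies in a cap $B$.

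Put $s=\min_Bu-\gamma$, so that $\gamma\le u-s\le2\gamma$ on $B$. Let
$$\tau=\max_{B\cap\bar Q}\frac w{u-s}\in\Big[\frac m{2\gamma},\frac m\gamma\Big]\subset(0,1),$$
and let $Z$ be the set where this maximum is attained. On $Z$ we have $m/2\le w\le2\gamma\tau$. In particular $Z\subset P$.

If $Z$ meets $\partial B\subset K$, we are done. If not, $Z$ is the compact set of maximum points of $(1-\tau)u+\tau s-v$ in $P\cap\operatorname{int}B$. By (A2), at some point of $Z$,
$$(1-\tau)^{p-1}(-\mathcal Au)\ge-\mathcal Av\ge-\mathcal Au-2L\gamma\tau-\delta.$$
Since $(1-\tau)^{p-1}\le1-c_p\tau$, we obtain $4L\gamma\tau\le2L\gamma\tau+\delta$. Hence $Lm\le\delta$, a contradiction. □

The first consequence is a symmetry result in the spirit of [23]. Its last step adapts an idea of Damascelli and Pacella [10].

**Proposition 3.2.** *Let $u\in C_0(D)$ be a positive solution of $-\mathcal Au=G(x,u)$, in one of the following cases:*

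(i) *$D$ is $\mathbb R^N$ or a half-space, and $G=g(a,\cdot)$ with $a\in J$;*

(ii) *$D$ is a ball centered at $0$, and $G(x,s)$ is radial in $x$ and strictly decreasing in $s\in[0,\ell]$; for $s>0$, it is locally Lipschitz and strictly decreasing in $|x|$.*

*Suppose that $u$ is $L$–tame, where $L$ is a Lipschitz constant for all the functions $G(x,\cdot)$ on $[\ell/2,\max u]$. Then in case (i), $D=\mathbb R^N$ and $u$ is a translate of a ground state. In case (ii), $u$ is radial and nonincreasing.*

*Proof.* We use all directions $e$, except that in a half-space with outer normal $\nu$ we require $e\cdot\nu>0$. In case (ii) we use only $\lambda\ge0$. Then $x\in D\cap H_\lambda$ implies $x^\lambda\in D$ and $G(x^\lambda,s)\ge G(x,s)$.

*Step I.* For large $\lambda$ we have $u<\ell$ in $H_\lambda$, and (A2) gives $u\le u^\lambda$ there. Let $\lambda(e)$ be the infimum of those $\lambda$ such that $u\le u^\mu$ in $H_\mu$ for all $\mu\ge\lambda$. It is finite, because $u$ vanishes at infinity. Write $H=H_{\lambda(e)}$ and $w=u-u^{\lambda(e)}$, so that $w\le0$ in $H$. By (A4),
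$$z\in\bar H\cap D,\quad Du(z)\ne0,\quad w(z)=0,\quad Dw(z)=0\quad\Longrightarrow\quad w\equiv0\text{ near }z.\tag{7}$$
Indeed, near $z$ in $H$ we have $\mathcal M^+(D^2w)+C|Dw|-Cw\ge0$. The strong maximum principle applies if $z\in H$, and Hopf's lemma applies if $z\in\partial H$.

In case (ii), suppose that $\lambda(e)>0$. We claim that, in both cases, a point $z$ as in (7) exists. There are $\lambda_n\uparrow\lambda(e)$ for which $\sup_{H_{\lambda_n}}(u-u^{\lambda_n})$ is positive, and these suprema tend to $0$. Lemma 3.1 with $\delta=0$ gives points $z_n\in K\cap H_{\lambda_n}$ with $u(z_n)>u^{\lambda_n}(z_n)$. A limit point $z\in K\cap\bar H$ satisfies $w(z)=0$.

If $z\in H$, it is a maximum point of $w$, so $Dw(z)=0$. If $z\in\partial H$, the mean value theorem gives $\partial_eu(z)\ge0$, while $w\le0$ gives the opposite inequality. Again $Dw(z)=0$, and the claim is proved.

In case (ii), $w\equiv0$ near $z$ is incompatible with (A4), since $G(x^{\lambda(e)},s)>G(x,s)$ in $H$. Hence $\lambda(e)=0$ for every $e$, and the assertion follows.

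*Step II.* Consider case (i). Let $\sigma_e$ be the reflection in $\partial H_{\lambda(e)}$, and let $\mathcal N=\{x\in D:Du\ne0\}$. The set of points of $\mathcal N$ near which $u=u\circ\sigma_e$ is open, $\sigma_e$–invariant and nonempty. It is also closed in $\mathcal N$, by (7) applied at a limit point or at its reflection. Hence $\sigma_e$ maps some component $C$ of $\mathcal N$ onto a component $C'$, with $u=u\circ\sigma_e$ on $C$.

There are countably many pairs of components. By Baire's theorem, one pair $(C,C')$ occurs for a set $E$ of directions that is dense in an open set $\mathcal O$.

Fix $t>0$ such that $(u-t)^+\mathbb 1_C\not\equiv0$. Every $\sigma_e$ with $e\in E$ maps the center of mass of $(u-t)^+\mathbb 1_C$ to that of $(u-t)^+\mathbb 1_{C'}$. Since $E$ contains nonparallel directions, these two points coincide. Take them as the origin, so that $\lambda(e)=0$ for $e\in E$. By continuity, $u$ is nonincreasing along every ray with direction in $\mathcal O$.

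The orthogonal maps that preserve the continuous functions $\operatorname{dist}(\cdot,\mathbb R^N\setminus C)$ and $u\operatorname{dist}(\cdot,\mathbb R^N\setminus C)$ form a closed group. This group contains the product of any two linear reflections with normals in $\mathcal O$. Hence it contains the rotations of every two-dimensional plane through a fixed $e_0\in\mathcal O$, and so it is transitive on spheres. Therefore $C=\{r_1<|x|<r_2\}$, and $u$ is radial on $C$.

Suppose that $0<r_i<\infty$ for some $i$. Then $u$ is constant on $\partial B_{r_i}$. This sphere lies in $\bar D$, hence it meets $D$, so the constant is positive and the sphere lies in $D$. As $C$ is a component of $\mathcal N$, we have $Du=0$ on the sphere, against Lemma 2.2. Thus $C=\mathbb R^N\setminus\{0\}$, and the proof is complete. □

Fix now $k\ge1$, and choose $R\ge1$ such that $U\le\ell/(4k)$ outside $B_R$ for all $U\in\mathcal G$. We say that $u\in C_0(D)$ is *$\eta$–peaked*, with centers $y_j$, if (4) holds in $D$ with $\varepsilon=1$ and at most $k$ peaks. We always take $\eta\le\min\{\ell/4,1/(4R)\}$. Then the closed balls $\bar B_R(y_j)$ are disjoint and lie in $D$, and
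$$u(y_j)>\ell,\qquad u\le\ell/2\ \text{ outside }\textstyle\bigcup_jB_R(y_j),\qquad u\le M:=\sup_{\mathcal G}U(0)+\ell.\tag{8}$$
Thus $u$ determines the number of centers, and determines each center up to an error $R$.

Let $L$ be a Lipschitz constant on $[\ell/4,M]$ for all $g(a,\cdot)$, $a\in J$. There is $\eta_k>0$ such that every positive $\eta_k$–peaked solution of (3) in $\mathbb R^N$ or in a half-space, with $a\in J$, is $L$–tame. Indeed, along any sequence of such solutions with $\eta\to0$, a subsequence converges near each center, in $C^1_{\rm loc}$, to a ground state. Tameness then follows from (6) and (8).

The second consequence is the key estimate of the paper.

**Proposition 3.3.** *Let $\varepsilon_n\to0$, and let $V_n\ge\alpha$ converge to $V$ in $C^1$ on compact subsets of $\bar\Omega$. Let $0\le u_n\in C_0(\Omega_{\varepsilon_n})$ solve*
$$-\mathcal Au_n=g(V_n(\varepsilon_nx),u_n)+h_n,$$
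*where the $h_n$ are uniformly Lipschitz, $|h_n|\le\varepsilon_n^3$, and $h_n=0$ on $\{u_n\le\ell\}$. Suppose that $u_n$ is $\eta_k$–peaked with centers $y_{n,j}$, and that $\varepsilon_ny_{n,j}\to x_j$ with $V(x_j)<\alpha'$. Then, along a subsequence:*

(a) *after moving each center by at most $R$, $u_n$ is $o(1)$–peaked, with profiles $U_j\in\mathcal G_{V(x_j)}$; moreover, $u_n$ is $L$–tame with $\gamma$ independent of $n$;*

(b) *$DV(x_j)=0$ if $x_j\in\Omega$, and $\partial_\nu V(x_j)\le0$ if $x_j\in\partial\Omega$, where $\nu$ is the outer normal.*

*Proof.* By (5), (8) and Lemma 2.1,
$$u_n(x)\le Ce^{-\mu\min_j|x-y_{n,j}|}.\tag{9}$$

(a) By (A1), a subsequence of $u_n(y_{n,j}+\cdot)$ converges to a positive solution $u\in C_0(D)$ of (3). Here $a=V(x_j)$, and $D$ is $\mathbb R^N$ or a half-space. The limit is $\eta_k$–peaked, its centers being the limits of those $y_{n,i}-y_{n,j}$ that stay bounded. Hence it is $L$–tame.

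By Proposition 3.2, $D=\mathbb R^N$ and $u$ is a translate of a ground state. In particular $\{u>\ell\}$ is connected. By (8), $u$ has only one center, which is within distance $R$ of its maximum point. So the centers of $u_n$ move away from each other and from the boundary. Together with (9) and (6), this proves (a).

(b) Suppose that the assertion fails at $x_j$, which we take as the origin. Then $\partial_eV(0)>0$ for some unit vector $e$, with $e=\nu$ if $0\in\partial\Omega$. Choose $r,c_0>0$ such that:

– $\bar B_{4r}$ contains no $x_i\ne0$;
– $\partial_eV_n\ge c_0$ in $\Omega\cap B_{4r}$ for large $n$;
– if $x\in\Omega\cap B_{4r}$, $t>0$ and $x-te\in B_{4r}$, then $x-te\in\Omega$.

We drop the index $n$ and set $\varrho=r/\varepsilon$. By (9), $u\le\varepsilon^3$ on the annulus $\{\varrho\le|x|\le3\varrho\}$.

*Step I: choice of the plane.* For $|\lambda|\le\varrho$ put
$$Q_\lambda=B_{2\varrho}(\lambda e)\cap H_\lambda,\qquad m(\lambda)=\sup_{Q_\lambda}(u-u^\lambda).$$
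The function $m$ is continuous. Since $Q_\varrho$ lies in the annulus, $m(\varrho)\le\varepsilon^3$. On the other hand, $Q_{-\varrho}$ contains a center whose reflection lies in the annulus, so $m(-\varrho)\ge\ell-\varepsilon^3$. We may therefore fix $\lambda$ with
$$m(\lambda)=\varepsilon^2.$$

Write $Q=Q_\lambda$, $v=u^\lambda$, $w=u-v$ and $d(x)=x\cdot e-\lambda$. We have $w\le\varepsilon^3$ on $\partial Q$. On $P=\{x\in Q:w>0\}$, both $x$ and $x^\lambda$ are in $\Omega_\varepsilon$, and
$$V_n(\varepsilon x)-V_n(\varepsilon x^\lambda)\ge2c_0\varepsilon d(x).$$
At points of $P$ where $u<\ell$, both $h(x)$ and $h(x^\lambda)$ vanish, so (5) gives $-\mathcal Av>-\mathcal Au$. At points of $P$ where $u\ge\ell/2$, we have $v\ge\ell/4$, and so
$$\mathcal Au-\mathcal Av\ge c\,\varepsilon d-Lw-2\varepsilon^3.\tag{10}$$
Lemma 3.1, with $\delta=2\varepsilon^3$, gives a point $z\in K\cap Q$ with $w(z)\ge\varepsilon^2/2$.

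*Step II: the barrier.* By (a), there is $\rho>0$, independent of $n$, such that $u\ge\ell/2$ and $|Du|\ge\rho$ on $B_{2\rho}(z)$. Since $|z|=o(\varrho)$, this ball is contained in $B_{2\varrho}(\lambda e)$. Let $\kappa=\sqrt\varepsilon$ and
$$\psi(x)=\varepsilon^2\Big(\frac{|x-z|^2}{\rho^2}+\kappa\big(1-e^{-d(x)/\kappa}\big)\Big).$$
Then $w-\psi$ is positive at $z$ and nonpositive on the boundary of $B_\rho(z)\cap H_\lambda$. Hence it has an interior maximum at some point of $P$. At that point
$$|D\psi|\le C\varepsilon^2,\qquad\mathcal M^+(D^2\psi)\le\varepsilon^2\big(C-\theta\kappa^{-1}e^{-d/\kappa}\big).$$
By (A4) and (10),
$$\varepsilon^2\big(C-\theta\kappa^{-1}e^{-d/\kappa}\big)\ge c\,\varepsilon d-C\varepsilon^2,$$
with constants independent of $n$. Setting $t=d/\kappa>0$, we obtain
$$\theta e^{-t}+ct\le C\sqrt\varepsilon.$$
The left side has a positive lower bound for $t\ge0$, so this is impossible for small $\varepsilon$. □

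## 4. Index computations

A *frame* for $V$ is either a family $\Lambda=(\Lambda_1,\dots,\Lambda_m)$ as in Theorem 1.2 or, if $\Omega$ is bounded, the single set $\Omega$. All potentials below are greater than $\alpha$, and smaller than $\alpha'$ on the closure of the frame.

Let $\mathbf k=(k_1,\dots,k_m)$ with $\sum k_i\le k$. We denote by $\mathscr S(\Omega,\Lambda,\mathbf k)$ the set of fixed points of $T$ that are $(\eta_k/2)$–peaked, with $k_i$ centers in $\bar\Lambda_i/\varepsilon$ for each $i$ and no other center. For $\mathbf k=0$ this set is $\{0\}$.

**Lemma 4.1.** *Let $(V_s)_{s\in[0,1]}$ be a continuous path of $C^1$ potentials, independent of $s$ outside a compact set, with a common frame $\Lambda$. Let $\eta>0$. For small $\varepsilon$, uniformly in $s$, the following hold:*

(a) *every element of $\mathscr S(\Omega,\Lambda,\mathbf k)$ is $\eta$–peaked, with the same distribution of centers;*

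(b) *for frames of the first kind, the points $\varepsilon y_j$ are within distance $\eta$ of the critical set of $V_s$ in $\bigcup\Lambda_i$;*

(c) *$\mathscr S(\Omega,\Lambda,\mathbf k)$ is compact and isolated, and its index does not depend on $s$.*

*Proof.* Assertions (a) and (b) follow by contradiction from Proposition 3.3 with $h_n=0$. In the first kind of frame, the limit points $x_j$ are critical, so they are interior to the sets $\Lambda_i$. The moved centers therefore keep their distribution.

Consider the set of pairs $(s,u)$ with $u\in\mathscr S(\Omega,\Lambda,\mathbf k)$ for the potential $V_s$. It is closed, since $\mathcal G$ is compact. By (8), the functions $f_1(u)$ are bounded and supported in a fixed compact subset of $\Omega_\varepsilon$. So this set is compact, by (A5). By (a) with $\eta=\eta_k/4$, it is relatively open among all pairs $(s,u)$ of fixed points. Homotopy invariance gives (c). □

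**Lemma 4.2.** *Let $\Lambda$ be a frame of the first kind. Let $\Omega_1,\dots,\Omega_m\subset\Omega$ be balls with disjoint closures, such that $\bar\Lambda_i\subset\Omega_i$. Then, for small $\varepsilon$,*
$$\operatorname{ind}\mathscr S(\Omega,\Lambda,\mathbf k)=\prod_{i=1}^m\operatorname{ind}\mathscr S(\Omega_i,\Lambda_i,k_i).$$

*Proof.* Let $D'=\bigcup_i\Omega_i/\varepsilon$. On the open set of those $u\in C_0(\Omega_\varepsilon)$ with $u<2\ell$ outside $D'$, define
$$T'u=\mathcal R_{D',V(\varepsilon\cdot)}f_1(u),\qquad T_s=(1-s)T+sT'.$$
Let $\mathscr K$ be the set of pairs $(s,u)$ such that $u=T_su$ and $u$ is $(\eta_k/2)$–peaked with distribution $\mathbf k$. As above, $\mathscr K$ is compact.

Take $(s,u)\in\mathscr K$, and put $v=Tu$, $v'=T'u$. The function $f_1(u)$ is supported in the balls $B_R(y_j)$. By Lemma 2.1, $v\le\delta:=Ce^{-c/\varepsilon}$ outside $D'$. Then (A2) gives $v'\le v\le v'+\delta$, and so $v-\delta\le u\le v$. Moreover
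$$-\mathcal Av=g(V(\varepsilon x),v)+h,\qquad h=f_1(u)-f_1(v).$$
Here $|h|\le C\delta\le\varepsilon^3$, and $h=0$ where $v\le2\ell$. Also, $h$ is supported in the balls $B_R(y_j)$, where $Dv$ and $Dv'$ are bounded by (A1). So $h$ is uniformly Lipschitz.

Since $v$ is $\eta_k$–peaked, Proposition 3.3 applies to it. Therefore $v$, and hence $u$, is $o(1)$–peaked with distribution $\mathbf k$, uniformly on $\mathscr K$. It follows that $\mathscr K$ is relatively open, and its sections at $s=0$ and $s=1$ have the same index.

The section at $s=0$ is $\mathscr S(\Omega,\Lambda,\mathbf k)$. The map $T'$ takes values in $\prod_iC_0(\Omega_i/\varepsilon)$, where it is the product of the maps associated with the domains $\Omega_i$. All functions involved are $o(1)$–peaked, so the section at $s=1$ is $\prod_i\mathscr S(\Omega_i,\Lambda_i,k_i)$. The reduction and product properties of the index conclude the proof. □

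**Lemma 4.3.** *Let $V=a_0+b|x|^2$, where $b>0$ and $\alpha<a_0<a_0+b<\alpha'$. For small $\varepsilon$,*
$$\operatorname{ind}\mathscr S(B_1,B_{1/2},1)=-1,\qquad\mathscr S(B_1,B_{1/2},n)=\emptyset\quad\text{for }2\le n\le k.$$

*Proof.* Let $n\ge1$. By Propositions 3.3(a) and 3.2(ii), the elements of $\mathscr S(B_1,B_{1/2},n)$ are radial and nonincreasing. Then (8) forces $n=1$. Conversely, by Lemma 2.3, every positive radial nonincreasing solution belongs to $\mathscr S(B_1,B_{1/2},1)$ when $\varepsilon$ is small.

Fix such an $\varepsilon<1$. Put $D=B_{1/\varepsilon}$, $W=V(\varepsilon\cdot)$, $\mathcal R=\mathcal R_{D,W}$ and $\zeta(x)=(1-|x|)^+$. We use the homotopy
$$T_su=\mathcal R\big((1-s)f_1(u)+sf_1(u(0))\zeta\big).$$
Its nonzero fixed points are positive solutions of $-\mathcal Au=G(x,u)$, where
$$G(x,t)=(1-s)f_1(t)+sf_1(u(0))\zeta(x)+f_0(t)-W(x)t^{p-1}.$$
This function is as in Proposition 3.2(ii). Let $\mathscr K$ be the set of pairs $(s,u)$ such that $u=T_su\ne0$ is radial and nonincreasing.

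*Step I: $\mathscr K$ is compact.* On $\mathscr K$ we have $u(0)>2\ell$, since otherwise $T_su=0$. Comparison on $B_{1/2}$ with a small multiple of $\tau^{1/(p-1)}(2^{-\beta}-|x|^\beta)$ gives
$$\mathcal R(\tau\zeta)(0)\ge c\,\tau^{1/(p-1)}\qquad\text{for }\tau\ge0.\tag{11}$$
Hence $s f_1(u(0))\le Cu(0)^{p-1}$ on $\mathscr K$. If $u(0)\to\infty$ along a sequence, then $s\to0$, and the rescaling of Lemma 2.3 contradicts (2). So $\mathscr K$ is bounded, and it is compact by (A5).

*Step II: $\mathscr K$ is relatively open.* Let $(s,u)\in\mathscr K$, and write $\phi(r)=G(r,u(r))$ in radial notation. Suppose that $u'(r_0)=0$ for some $0<r_0<1/\varepsilon$. If $\phi(r_0)>0$, Hopf's lemma from the inside gives a contradiction. If $\phi(r_0)\le0$, then $W'(r_0)>0$ and $u'(r_0)=0$ imply that $\phi<0$ just to the right of $r_0$. Hopf's lemma from the outside gives a contradiction. So the origin is the only critical point of $u$.

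Next, $\phi(0)=g(a_0,u(0))$ is positive. Suppose it is not. If $s>0$, then $\phi(r)\le-sf_1(u(0))r+o(r)$. If $s=0$, then $\phi(r)<g(a_0,u(r))\le0$ for $r>0$. In both cases $-\mathcal Au\le0$ near the strict maximum point $0$, against (A3).

Thus $u$ is $L'$–tame for every $L'$. By (A1), all nearby fixed points satisfy the assumptions of Proposition 3.2(ii). So they belong to $\mathscr K$.

*Step III.* We may therefore compute the index at $s=1$, where $T_1u=\mathcal R(f_1(u(0))\zeta)$. By (A2), each $\mathcal R(\tau\zeta)$ lies below its reflection in $H_\lambda$ for all $e$ and $\lambda\ge0$. So it is radial and nonincreasing, and the section of $\mathscr K$ at $s=1$ consists of all nonzero fixed points.

By commutativity, its index is the Brouwer degree of $t-\varphi(t)$ on $(\ell,M_*)$, where $\varphi(t)=\mathcal R(f_1(t)\zeta)(0)$ and $M_*$ is large. We have $\varphi(\ell)=0$, while $\varphi(M_*)>M_*$ by (11) and $q>p$. The degree is $-1$. □

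## 5. Proofs of the main results

**Proof of Theorem 1.2.** Compactness, isolation and assertion (c) follow from Lemma 4.1 and Proposition 3.3. Lemma 4.1(a) also shows that, for each $\eta\le\eta_k/2$, the set $\mathscr S_\varepsilon$ is the rescaling of $\mathscr S(\Omega,\Lambda,\mathbf k)$ when $\varepsilon$ is small.

It remains to compute the index. We work in the ring $\mathbb Z[t]/(t^{k+1})$. Only finitely many identities will be used, and each holds for all small $\varepsilon$.

*Step I: the series of a critical point.* Let $x_0$ be a nondegenerate critical point of a smooth potential, with Morse index $j$. For small $r$, consider
$$\sum_{n=0}^k\operatorname{ind}\mathscr S\big(B_{2r}(x_0),B_r(x_0),n\big)\,t^n.$$
By Lemma 4.1(b) and Lemma 4.2 with $m=1$, this series does not depend on $r$.

After a translation, any two such germs with the same Morse index, and with critical values in $(\alpha,\alpha')$, can be joined by a path of germs of the same kind. By Lemma 4.1(c), applied on a small ball, the series depends only on $j$. We call it $Z_j$. Lemma 4.3 states that
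$$Z_0=1-t.$$

*Step II: Morse potentials.* Suppose that $V$ is smooth near $\bigcup\bar\Lambda_i$ and has only nondegenerate critical points there. Surround these points by small disjoint balls. By Lemma 4.1(b) and (8), $\mathscr S(\Omega,\Lambda,\mathbf k)$ is the disjoint union of the sets corresponding to the various distributions of the centers among these balls. Additivity of the index and Lemma 4.2 give
$$\operatorname{ind}\mathscr S(\Omega,\Lambda,\mathbf k)=\prod_{i=1}^m\Big(\text{coefficient of }t^{k_i}\text{ in }\prod_{x\in\Lambda_i,\ DV(x)=0}Z_{j(x)}\Big),\tag{12}$$
where $j(x)$ is the Morse index and an empty product equals $1$.

*Step III: cancellation.* Let $0\le j\le N-1$, and let $Q$ be a nondegenerate quadratic form of index $j$ in $x'=(x_2,\dots,x_N)$. On $\Omega=B_2$ consider
$$V_s(x)=a_0+b\Big(\frac{x_1^3}3-sx_1+Q(x')\Big),\qquad-\frac14\le s\le\frac14,$$
where $a_0\in(\alpha,\alpha')$ and $b>0$ is small. The ball $B_1$ is a frame for every $s$.

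For $s=-1/4$ there is no critical point. For $s=1/4$ there are exactly two, namely $(\pm\frac12,0)$, with Morse indices $j$ and $j+1$. By Lemma 4.1(c) and (12),
$$Z_jZ_{j+1}=1.$$
Together with Step I, this yields
$$Z_j=(1-t)^{(-1)^j},\qquad j=0,\dots,N.\tag{13}$$

*Step IV: conclusion.* Choose a potential $V_1$ that equals $V$ outside a compact set and satisfies the assumptions of Step II. Take it so close to $V$ in $C^1$ that $\Lambda$ is a frame along the segment from $V$ to $V_1$. Then
$$\sum_{x\in\Lambda_i,\ DV_1(x)=0}(-1)^{j(x)}=d_i.$$
By Lemma 4.1(c), (12) and (13), the index is the product over $i$ of the coefficients of $t^{k_i}$ in $(1-t)^{d_i}$. This proves (a).

Finally, $\binom{d_i}{k_i}$ vanishes only when $0\le d_i<k_i$. A set of nonzero index is nonempty, and (b) follows. □

**Proof of Theorem 1.3.** The set $\Omega$ is a frame for every potential with values in $(\alpha,\alpha')$. By Lemma 4.1, the set of $k$–peak solutions is compact and isolated. Its index is unchanged if we replace $V$ by a smooth Morse function $V_1:\bar\Omega\to(\alpha,\alpha')$ with $\partial_\nu V_1>0$ on $\partial\Omega$.

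For this potential, Proposition 3.3(b) shows that all peaks tend to interior critical points. Hence (12) and (13) apply, and the index is the coefficient of $t^k$ in $(1-t)^d$, where $d$ is the sum of $(-1)^{j(x)}$ over the critical points of $V_1$. By the Poincaré–Hopf theorem, $d=\chi(\Omega)$. □

**Proof of Theorem 1.1.** Conditions (1) and (2) hold. Apply Theorem 1.2 with $m=1$, taking for $\Lambda_1$ a ball around $x_0$ whose closure contains no other critical point. Since $d_1<0$, there is a solution with $k$ peaks, and these tend to $x_0$ by (c). By (8), solutions with different numbers of peaks are distinct. □

## 6. Appendix. Basic facts on the operators and on the index

The operators (I) and (II) commute with isometries. Moreover $\mathcal A(tu+c)=t^{p-1}\mathcal Au$ for $t>0$, and a dilation by a factor $r$ multiplies them by $r^p$. In case (I), the Pucci operator $\mathcal M^+$ is taken with constants $\theta=\min\{1,p-1\}$ and $\Theta=\max\{1,p-1\}$. We use the following standard facts.

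**(A1) Regularity and stability.** Bounds on $u$ and $\mathcal Au$ give interior $C^{1,\sigma}$ bounds for some $\sigma>0$; see [18, 31] for (I), and [27, Theorem 1] for (II). The equations are stable under locally uniform convergence of solutions and right hand sides. If $0\le u\in C_0(D)$, the same bounds and the usual exterior ball barrier give $u\le C\operatorname{dist}(\cdot,\partial D)$ locally near a smooth boundary.

**(A2) Weak comparison.** *If the set where $u-v$ attains its maximum over an open set is nonempty and compact, then $-\mathcal Au\ge-\mathcal Av$ at some point of it.*

Otherwise the strict opposite inequality holds in a neighborhood of this set. In case (I), we then test with $(u-v-\max(u-v)+\delta)^+$ for small $\delta>0$, as in [26]. In case (II), we double the variables and use [9, Theorem 3.2], noting that the operator does not depend on $x$. Either argument gives a contradiction.

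**(A3) Strong maximum principle** ([32] for (I), [2] for (II)). If $-\mathcal Au\le0$ in a ball and $u$ is nonconstant and $C^1$ on its closure, then $u$ has no interior maximum point over the ball, and $Du\ne0$ at boundary maximum points. The symmetric statement holds for minima. If $u\ge0$ and $-\mathcal Au\ge-Cu^{p-1}$ locally in a domain, then $u>0$ or $u\equiv0$.

**(A4) Comparison at noncritical points.** *Suppose that $|Du|\ge\rho$ on $B_\rho(x)$, and that $u$ and $\mathcal Au$ are bounded there, with $\mathcal Au$ Lipschitz. Let $\mathcal Av$ be Lipschitz near $x$. If $\psi\in C^2$, $u-v-\psi$ has a local maximum at $x$, and $|D\psi(x)|\le\rho/2$, then*
$$\mathcal M^+(D^2\psi)+C|D\psi|\ge|Dv|^{2-p}(\mathcal Au-\mathcal Av)\quad\text{at }x.$$
*The constant $C$ depends only on $\mathcal A$, $\rho$ and the bounds for $u$ and $\mathcal Au$.*

Indeed, $Du-Dv=D\psi$ at $x$, so both gradients are bounded and bounded away from zero. In case (II), near $x$ we have $F(D^2u)=|Du|^{2-p}\mathcal Au$ in the viscosity sense, and likewise for $v$. Then [9, Theorem 3.2] gives
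$$\mathcal M^+(D^2\psi)\ge|Du|^{2-p}\mathcal Au-|Dv|^{2-p}\mathcal Av,$$
and the claim follows.

In case (I), Schauder theory shows that $u$ and $v$ are $C^2$ near $x$, with a bound on $D^2u(x)$. Put $A(\xi)=I+(p-2)\xi\otimes\xi/|\xi|^2$. We subtract the identities $A(Du):D^2u=|Du|^{2-p}\mathcal Au$ and $A(Dv):D^2v=|Dv|^{2-p}\mathcal Av$, and use $|A(Du)-A(Dv)|\le C|D\psi|$.

In (7) we also use the strong maximum principle and Hopf's lemma for viscosity subsolutions of $\mathcal M^+(D^2w)+C|Dw|-Cw=0$; see [7, 33].

**(A5) The resolvent.** Let $D$ be a finite union of smooth domains with disjoint closures, and let $W\ge\alpha$ be continuous on $\bar D$. The solution $\mathcal R_{D,W}h$ exists by convex minimization in case (I), and by Perron's method [9] in case (II). For unbounded $D$ one uses an exhaustion and Lemma 2.1.

By (A2), the solution is unique and nondecreasing in $h$, and
$$0\le\mathcal R_{D,W}h\le(2\|h\|_\infty/\alpha)^{1/(p-1)}.$$
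By (A1) and Lemma 2.1, bounded families of functions $h$ with a common compact support have relatively compact images in $C_0(D)$. On such families the solution depends continuously on $h$, and on $W$ with respect to locally uniform convergence.

**The range of (2) in case (II).** Let $\varkappa=\Theta(N-1)/\theta$, and suppose that $U$ violates (2). Since $\mathcal M^-(D^2|x|^{-\varkappa})>0$, (A2) shows that $r^\varkappa U(r)$ is nondecreasing. Comparison in $B_r$ with a multiple of $1-|x/r|^\beta$ gives
$$U(r/2)\ge c\,r^{p'}U(r)^{(q-1)/(p-1)}.$$
Combining the two facts, we get $cr^{-\varkappa}\le U(r)\le Cr^{-p/(q-p)}$ for $r\ge1$. Hence $q\ge p+p/\varkappa$.

**The fixed point index** [25]. Let $T$ be continuous and locally compact on an open subset of a Banach space. Every compact, relatively open subset of its fixed point set has an integer index, which vanishes for the empty set. The index is additive, multiplicative on products, and commutative. In particular, it is unchanged by restriction to a closed subspace containing the range of $T$. If $T_s$ is a locally compact homotopy and $\mathscr K$ is a compact, relatively open subset of $\{(s,u):u=T_su\}$, then all sections of $\mathscr K$ have the same index.

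## References

[1] V. Benci, G. Cerami, The effect of the domain topology on the number of positive solutions of nonlinear elliptic problems, Arch. Rational Mech. Anal. 114 (1991), 79–93.

[2] I. Birindelli, F. Demengel, Eigenvalue, maximum principle and regularity for fully non linear homogeneous operators, Commun. Pure Appl. Anal. 6 (2007), 335–366.

[3] I. Birindelli, G. Galise, F. Leoni, F. Pacella, Concentration and energy invariance for a class of fully nonlinear elliptic equations, arXiv:1802.03218.

[4] J. Byeon, L. Jeanjean, Multi-peak standing waves for nonlinear Schrödinger equations with a general nonlinearity, Discrete Contin. Dyn. Syst. 19 (2007), 255–269.

[5] J. Byeon, K. Tanaka, Semi-classical standing waves for nonlinear Schrödinger equations at structurally stable critical points of the potential, J. Eur. Math. Soc. 15 (2013), 1859–1899.

[6] J. Byeon, K. Tanaka, Semiclassical standing waves with clustering peaks for nonlinear Schrödinger equations, Mem. Amer. Math. Soc. 229 (2014).

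[7] L. Caffarelli, X. Cabré, Fully Nonlinear Elliptic Equations, Amer. Math. Soc., 1995.

[8] C.-C. Chen, C.-S. Lin, Topological degree for a mean field equation on Riemann surfaces, Comm. Pure Appl. Math. 56 (2003), 1667–1727.

[9] M. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, Bull. Amer. Math. Soc. 27 (1992), 1–67.

[10] L. Damascelli, F. Pacella, Monotonicity and symmetry of solutions of $p$-Laplace equations, $1<p<2$, via the moving plane method, Ann. Scuola Norm. Sup. Pisa 26 (1998), 689–707.

[11] E. N. Dancer, S. Yan, A singularly perturbed elliptic problem in bounded domains with nontrivial topology, Adv. Differential Equations 4 (1999), 347–368.

[12] T. D'Aprile, D. Ruiz, Positive and sign-changing clusters around saddle points of the potential for nonlinear elliptic problems, Math. Z. 268 (2011), 605–634.

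[13] P. d'Avenia, A. Pomponio, D. Ruiz, Semiclassical states for the nonlinear Schrödinger equation on saddle points of the potential via variational methods, J. Funct. Anal. 262 (2012), 4600–4633.

[14] J. Dávila, M. del Pino, I. Guerra, Non-uniqueness of positive ground states of non-linear Schrödinger equations, Proc. London Math. Soc. 106 (2013), 318–344.

[15] M. del Pino, P. Felmer, Multi-peak bound states for nonlinear Schrödinger equations, Ann. Inst. H. Poincaré Anal. Non Linéaire 15 (1998), 127–149.

[16] M. del Pino, P. Felmer, K. Tanaka, An elementary construction of complex patterns in nonlinear Schrödinger equations, Nonlinearity 15 (2002), 1653–1671.

[17] Y. Deng, B. Feng, Q. Guo, H. Xie, Morse index, Leray–Schauder degree and local uniqueness for multi-peak concentrating solutions of a fractional Schrödinger equation, arXiv:2608.04380.

[18] E. DiBenedetto, $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations, Nonlinear Anal. 7 (1983), 827–850.

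[19] P. Felmer, A. Quaas, On critical exponents for the Pucci's extremal operators, Ann. Inst. H. Poincaré Anal. Non Linéaire 20 (2003), 843–865.

[20] P. Felmer, A. Quaas, Positive radial solutions to a 'semilinear' equation involving the Pucci's operator, J. Differential Equations 199 (2004), 376–393.

[21] A. Floer, A. Weinstein, Nonspreading wave packets for the cubic Schrödinger equation with a bounded potential, J. Funct. Anal. 69 (1986), 397–408.

[22] A. Giacomini, M. Squassina, Multi-peak solutions for a class of degenerate elliptic equations, arXiv:math/0303004.

[23] B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry and related properties via the maximum principle, Comm. Math. Phys. 68 (1979), 209–243.

[24] E. Gloss, Existence and concentration of bound states for a $p$-Laplacian equation in $\mathbb R^N$, Adv. Nonlinear Stud. 10 (2010), 273–296.

[25] A. Granas, J. Dugundji, Fixed Point Theory, Springer, 2003.

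[26] M. Guedda, L. Véron, Quasilinear elliptic equations involving critical Sobolev exponents, Nonlinear Anal. 13 (1989), 879–902.

[27] C. Imbert, L. Silvestre, $C^{1,\alpha}$ regularity of solutions of some degenerate fully non-linear elliptic equations, Adv. Math. 233 (2013), 196–206.

[28] X. Kang, J. Wei, On interacting bumps of semi-classical states of nonlinear Schrödinger equations, Adv. Differential Equations 5 (2000), 899–928.

[29] Y. Y. Li, On a singularly perturbed elliptic equation, Adv. Differential Equations 2 (1997), 955–980.

[30] J. Serrin, H. Zou, Cauchy–Liouville and universal boundedness theorems for quasilinear elliptic equations and inequalities, Acta Math. 189 (2002), 79–142.

[31] P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, J. Differential Equations 51 (1984), 126–150.

[32] J. L. Vázquez, A strong maximum principle for some quasilinear elliptic equations, Appl. Math. Optim. 12 (1984), 191–202.

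[33] M. Bardi, F. Da Lio, On the strong maximum principle for fully nonlinear degenerate elliptic equations, Arch. Math. 73 (1999), 276–285.
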